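\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\cls}[1]{\mathsf{#1}}

\begin{document}
\title{On certificates with equality tests\\ in communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A total function has an efficient deterministic communication protocol whenever its ones and its zeros both have short certificates. We prove that this fails exponentially once a certificate may use one equality test, even if the protocol may be randomized. For every $s$ we construct a total function on $O(s^4)$ bits whose ones are a disjoint union of $s$ equality tests and whose zeros have ordinary certificates of $O(\log s)$ bits. Its randomized communication complexity is $\Theta(s)$, the largest possible for $s$ tests. In particular, $\cls{NP}^{\EQ}\cap\cls{coNP}^{\EQ}$ is not contained in $\cls{BPP}$.
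\end{abstract}

\section{Introduction and summary of results}\label{sec:intro}

Two-party communication is one of the few settings in which the relation between computing an answer and verifying it is well understood. For total functions the two tasks are polynomially equivalent, provided that both answers can be verified. We ask what remains of this equivalence when the verifier is given an equality test. We begin with the definitions and the known results, and then state ours.

Throughout, $F:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ is a total function. Alice holds its first argument and Bob holds its second. We write $D(F)$ for the deterministic communication complexity of $F$, and $R(F)$ for its public-coin randomized complexity with error $1/3$. A \emph{rectangle} is a set of inputs of the form $A\times B$. For $b\in\{0,1\}$, the \emph{non-deterministic complexity} $N^b(F)$ is the logarithm of the least number of rectangles whose union is $F^{-1}(b)$. Aho, Ullman and Yannakakis~\cite{AUY} proved that
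\begin{equation}\label{eqn:auy}
D(F)=O\big((N^0(F)+1)(N^1(F)+1)\big).
\end{equation}
Naming a class after each model, with polylogarithmic cost regarded as efficient, this says that $\cls{P}=\cls{NP}\cap\cls{coNP}$. Yannakakis~\cite{Yan} showed that a partition of $F^{-1}(1)$ alone into few rectangles also gives an efficient protocol. See~\cite{KN} for background.

An \emph{equality test} tells the players, at unit cost, whether two strings $a(x)$ and $b(y)$ of their choice are equal. A set of the form $\{(x,y):a(x)=b(y)\}$ is called \emph{blocky}~\cite{HHH}. Every rectangle is blocky. Randomized protocols simulate equality tests by hashing, but the converse simulation is impossible~\cite{CLV,GHR}. Thus the class $\cls{P}^{\EQ}$ of deterministic protocols with equality tests lies strictly between $\cls{P}$ and $\cls{BPP}$. Pitassi, Shirley and Shraibman~\cite{PSS} studied the non-deterministic class $\cls{NP}^{\EQ}$. They showed that one test suffices, so that $F\in\cls{NP}^{\EQ}$ exactly when $F^{-1}(1)$ is a union of quasi-polynomially many blocky sets.

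They also showed that the theorem of Yannakakis has no analogue in this model. Indeed, the ones of the sink function of Chattopadhyay, Mande and Sherif~\cite{CMS} are a disjoint union of few blocky sets, and yet that function is hard for randomized protocols. It is hard because its zeros contain no large rectangle, and for the same reason its zeros have no small blocky cover. This leaves open whether~(\ref{eqn:auy}) has an analogue, or even whether small blocky covers of both the ones and the zeros give an efficient randomized protocol.

They do in some structured cases. If $F(x,y)=f(x\oplus y)$ and $f$ has a small DNF and a small CNF, then the theorem of Ehrenfeucht and Haussler~\cite{EH} puts $F$ in $\cls{P}^{\EQ}$. By recent work of Braulov, Filmus and Smal~\cite{BFS}, the same holds if the domain of $f$ is partitioned into few affine subspaces on which $f$ is constant. Our main result is that in general they do not.

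\begin{theorem}\label{thm:main}
For every $s\ge2$ there is a total function $F$ on $n=O(s^4)$ bits per player such that
\begin{enumerate}
\item[(1)] $F^{-1}(1)$ is a disjoint union of $s$ blocky sets;
\item[(2)] $F^{-1}(0)$ is a union of $O(s^8)$ rectangles;
\item[(3)] $R(F)=\Omega(s)$.
\end{enumerate}
\end{theorem}

The zeros of this function need no equality test, and each of its ones has a unique certificate. The lower bound is optimal in $s$, as the following standard observation shows. So a polynomial-size rectangle cover of the zeros may save no more than a constant factor.

\begin{proposition}\label{prop:upper}
If $F^{-1}(1)$ is a union of $s$ blocky sets, then $R(F)=O(s)$.
\end{proposition}

\begin{corollary}\label{cor:classes}
For total functions, $\cls{NP}^{\EQ}\cap\cls{coNP}\not\subseteq\cls{BPP}$. Hence no class between $\cls{P}^{\EQ}$ and $\cls{BPP}$ contains $\cls{NP}^{\EQ}\cap\cls{coNP}^{\EQ}$.
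\end{corollary}

In our function each player holds $s^2$ vertices of a large expander, grouped into $s$ blocks. A checksum forces the two lists to be far apart in at least one coordinate. Each player also holds $s$ \emph{tags}, where the $j$-th tag is a perturbed copy of the player's list outside the $j$-th block. The players must decide whether they have a common tag. A far coordinate rules out all tags but one, and this gives the certificates for the zeros. For the lower bound we subdivide each edge of the expander into $L$ pieces. We then place the players at most one piece apart in all coordinates but one. Locating the exceptional coordinate costs about $s^2/L^2$ bits. Detecting the common tag from its correlation with the small displacements costs about $L^2$ bits. The two bounds meet at $L=\sqrt s$.

The lower bound draws on several known techniques. We use the Hellinger-distance method of Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS}, combined with a Poincar\'e inequality as in Andoni, Jayram and P\u{a}tra\c{s}cu~\cite{AJP}. We pass from a search problem to a distinguishing problem by the symmetry argument of Raz and Wigderson~\cite{RW}. The argument that an unexamined equality goes unnoticed follows the lower bounds for the sink function~\cite{CMS,ABT,SW}, with a strong data processing inequality~\cite{AG} added. Other exponential separations for total functions were recently obtained by Gavinsky~\cite{Gav}, between quantum and randomized communication, and by Wang and Wu~\cite{WW}, between $\cls{BPP}$ and $\cls{P}^{\cls{NP}}$. We do not use their constructions.

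Section~\ref{sec:function} defines the function and proves parts (1) and (2) of Theorem~\ref{thm:main}. Sections~\ref{sec:far} and~\ref{sec:tag} prove part (3). Section~\ref{sec:other} proves the remaining statements and puts forward a conjecture for partitions.

\section{The function and its certificates}\label{sec:function}

We use the following expanders.

\begin{theorem}[Gabber and Galil~\cite{GG}; see {\cite[Theorem 8.2]{HLW}}]\label{thm:gg}
For every $m$ there are four permutations $\sigma_1,\dots,\sigma_4$ of $V=\Z_m^2$ such that the $8$-regular multigraph $G$ with edges $\{v,\sigma_r(v)\}$ has second largest adjacency eigenvalue at most $5\sqrt2$.
\end{theorem}

We regard an edge $e$ as a pair $(v,r)$, with tail $e^-=v$ and head $e^+=\sigma_r(v)$. Since $(1-5\sqrt2/8)^{-1}<9$, every map $\Phi$ from $V$ to a Euclidean space satisfies
\begin{equation}\label{eqn:expander}
\E_{v,w}\|\Phi(v)-\Phi(w)\|^2\le 9\,\E_e\|\Phi(e^-)-\Phi(e^+)\|^2 ,
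\end{equation}
where $v,w$ are independent uniform vertices and $e$ is a uniform edge. Let $N[v]$ consist of $v$ and its neighbors, so that $|N[v]|\le9$.

Set $d=s^2$ and $m=2^{8d}$. Partition the coordinates $[d]$ into blocks $I_1,\dots,I_s$ of size $s$. For $v\in V^d$, let the \emph{checksum} $h(v)\in\Z_m$ be the sum of the first components of $v_1,\dots,v_d$. Call $v,w\in V^d$ \emph{close} if $N[v_i]\cap N[w_i]\ne\emptyset$ for every $i$. Each $v$ is close to at most $81^d$ tuples, and $81^d/m\le 2^{-d}$. By averaging, we may therefore fix $g\in\Z_m$ such that
\begin{equation}\label{eqn:g}
\Pr_{v\in h^{-1}(0)}\big[\,v\text{ is close to some }w\text{ with }h(w)=g\,\big]\le2^{-d}.
\end{equation}

\begin{definition}\label{def:F}
A \emph{tagged tuple} is a pair $(v,t)$, where $v\in V^d$ and $t=(t_1,\dots,t_s)$. Each \emph{tag} $t_j\in V^d$ must satisfy $t_{j,i}\in N[v_i]$ for all $i\notin I_j$. Its entries in $I_j$ are arbitrary.

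Alice's input is \emph{valid} if it is a tagged tuple $(v,t)$ such that $h(v)=0$ and no $w$ close to $v$ has $h(w)=g$. Bob's input is \emph{valid} if it is a tagged tuple $(w,t')$ with $h(w)=g$. The function $F$ equals $1$ if both inputs are valid and $t_j=t'_j$ for some $j$. It equals $0$ otherwise.
\end{definition}

A vertex takes $16d$ bits. A tag entry outside its own block takes four bits once $v$ is known. Thus a tagged tuple can be encoded in $n=O(d^2)=O(s^4)$ bits. Strings that do not encode a valid input are invalid, so $F$ is total. The purpose of the checksum is that
\begin{equation}\label{eqn:far}
\text{for valid inputs $(v,t)$ and $(w,t')$, some $i$ has }N[v_i]\cap N[w_i]=\emptyset .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
The pairs of valid inputs with $t_j=t'_j$ form a blocky set, and $F^{-1}(1)$ is the union of these $s$ sets. Take a pair of valid inputs and a coordinate $i$ as in~(\ref{eqn:far}). If $i\notin I_j$, then $t_{j,i}\in N[v_i]$ and $t'_{j,i}\in N[w_i]$, so $t_j\ne t'_j$. Only the tag whose block contains $i$ can be common. Hence the $s$ sets are disjoint.

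Next we cover the zeros. Suppose that $a,b\in V$ have $N[a]\cap N[b]=\emptyset$. A uniformly random $S\subseteq V$ contains $N[a]$ and avoids $N[b]$ with probability at least $2^{-18}$. By a union bound, there is a family $\mathcal S$ of $O(\log|V|)=O(d)$ subsets in which some member does so for every such pair $(a,b)$.

Choose a block $I_j$, a coordinate $i\in I_j$, a set $S\in\mathcal S$, one of the $16d^2$ positions in the binary expansion of an element of $V^d$, and a bit $z$. Consider the valid inputs of Alice for which $N[v_i]\subseteq S$ and $t_j$ has $z$ in that position. Consider also the valid inputs of Bob for which $N[w_i]\cap S=\emptyset$ and $t'_j$ has $1-z$ in that position. These form a rectangle. On it the $j$-th tags differ in the chosen position, and all other tags differ in coordinate $i$, so $F=0$. By~(\ref{eqn:far}), these $O(d^4)=O(s^8)$ rectangles cover all zeros with valid inputs. Two more rectangles cover the invalid inputs.
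\end{proof}

\section{Hiding the far coordinate}\label{sec:far}

Here we show that a short protocol cannot produce a short list containing the far coordinate. Entropy $H$, mutual information $I$ and relative entropy $\mathrm{KL}$ are measured in nats. We use Pinsker's inequality, which bounds statistical distance by $\sqrt{\mathrm{KL}/2}$. We also use the standard facts that, for distributions $P$ and $P'$,
\begin{equation}\label{eqn:hellinger}
\tfrac12\|P-P'\|_1\le\big\|\sqrt P-\sqrt{P'}\big\|
\qquad\text{and}\qquad
\big\|\sqrt P-\sqrt{P'}\big\|^2\le \mathrm{KL}(P\,\|\,P').
\end{equation}

Let $L=\lceil\sqrt s\,\rceil+1$. Replace each edge $e$ of $G$ by a path
\[
e^-=e(0),\ e(1),\ \dots,\ e(L)=e^+ .
\]
We call the vertices of the resulting graph \emph{points} and its edges \emph{links}. The link $(e,r)$, for $1\le r\le L$, joins $e(r-1)$ to $e(r)$. A \emph{linked pair} is obtained by choosing a uniform link and then two of its ends, independently and uniformly. Let $\nu$ be the distribution of either end.

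The \emph{base} $\bar a$ of a point $a$ is $a$ itself if $a\in V$, and is $e^-$ if $a$ is an interior point of the path of $e$. Every vertex is the base of exactly $8L$ link ends. So the base of a point drawn from $\nu$ is uniform on $V$. For a tuple $p$ of points, $\bar p$ denotes the tuple of their bases.

\begin{lemma}\label{lm:poincare}
Let $\Phi$ map points to a Euclidean space. Let $\mathcal E$ be the mean of $\|\Phi(a_0)-\Phi(a_1)\|^2$ over a uniform link with ends $a_0,a_1$. Then for independent $a,b\sim\nu$,
\[
\E\|\Phi(a)-\Phi(b)\|^2\le25L^2\mathcal E .
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the squared distance between the images of any two points on the path of $e$ is at most
\[
L\sum_{r=1}^L\|\Phi(e(r))-\Phi(e(r-1))\|^2 .
\]
The mean of this quantity over $e$ is $L^2\mathcal E$. Sample $a$ through a uniform link, and let $v$ be the tail of the edge containing that link. Define $w$ from $b$ in the same way. Then $v$ and $w$ are independent and uniform. In root mean square, the distances from $\Phi(a)$ to $\Phi(v)$ and from $\Phi(b)$ to $\Phi(w)$ are each at most $L\sqrt{\mathcal E}$. By~(\ref{eqn:expander}), the distance from $\Phi(v)$ to $\Phi(w)$ is at most $3L\sqrt{\mathcal E}$. The triangle inequality completes the proof.
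\end{proof}

\begin{definition}\label{def:D}
For $k\in[d]$, the distribution $\mathcal D_k$ on pairs $(p,q)$ of $d$-tuples of points is as follows. For each $i\ne k$ independently, $(p_i,q_i)$ is a linked pair, drawn from a link $\ell_i$. Then $p_k$ is drawn from $\nu$ conditioned on $h(\bar p)=0$, and independently $q_k$ is drawn from $\nu$ conditioned on $h(\bar q)=g$.

For $k'\ne k$, the distribution $\mathcal D_{k,k'}$ is the same, except that $p_{k'}$ and $q_{k'}$ are drawn independently from $\nu$.
\end{definition}

Whatever the other coordinates are, a point $p_k\sim\nu$ gives the required checksum with probability exactly $1/m$. This has two consequences. First, $\bar p$ is uniform on $h^{-1}(0)$. Second, under $\mathcal D_{k,k'}$ and given the other coordinates, $(p_k,p_{k'})$ has distribution $\nu\times\nu$ conditioned on the checksum, and likewise for $q$. Therefore
\begin{equation}\label{eqn:symmetry}
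\mathcal D_{k,k'}=\mathcal D_{k',k}.
\end{equation}

For the rest of this section, fix a private-coin protocol on inputs $(p,q)$ with at most $2^c$ transcripts. The probability of a transcript $\tau$ on $(p,q)$ has the form $\alpha_\tau(p)\beta_\tau(q)$ with non-negative factors. Let $\Delta(k,k')$ be the statistical distance between the distributions of $(p,\tau)$ under $\mathcal D_k$ and under $\mathcal D_{k,k'}$.

\begin{lemma}\label{lm:jump}
For every $k$, the mean of $\Delta(k,k')$ over $k'\ne k$ is at most $16L\sqrt{c/(d-1)}$.
\end{lemma}

\begin{proof}
Under $\mathcal D_k$, let $\ell=(\ell_i)_{i\ne k}$ and put $\iota_{k'}=I(\tau;p_{k'},q_{k'}\mid\ell)$. The pairs $(p_i,q_i)$, $i\neq k$, are independent given $\ell$, so $\sum_{k'\ne k}\iota_{k'}\le H(\tau)\le c$. By concavity of the square root, it suffices to prove that
\begin{equation}\label{eqn:onecoord}
\Delta(k,k')\le16L\sqrt{\iota_{k'}}.
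\end{equation}

Fix $k'$, and write $\iota=\iota_{k'}$ and $\lambda=(\ell_i)_{i\ne k,k'}$. For points $a$ and $b$, let $\Pi_\lambda(a,b)$ be the distribution of $\tau$ when $\lambda$ is given, $p_{k'}=a$, $q_{k'}=b$, and all other coordinates are drawn as in Definition~\ref{def:D}. In this experiment $p$ and $q$ are independent. Hence
\[
\Pi_\lambda(a,b)(\tau)=A_\tau(a)B_\tau(b),
\]
where $A_\tau(a)=\E[\alpha_\tau(p)\mid\lambda,\,p_{k'}=a]$ and $B_\tau(b)=\E[\beta_\tau(q)\mid\lambda,\,q_{k'}=b]$. Let $\Psi(a,b)$ be the unit vector $\sqrt{\Pi_\lambda(a,b)}$. All expectations below include the choice of $\lambda$.

Fix $\ell$, and let $a_0,a_1$ be the ends of $\ell_{k'}$. The contribution $\iota(\ell)$ of this $\ell$ to $\iota$ is the mean relative entropy of the four distributions $\Pi_\lambda(a_r,a_{r'})$ from their average. By~(\ref{eqn:hellinger}), the squared distances from the four vectors $\Psi(a_r,a_{r'})$ to a common vector sum to at most $4\iota(\ell)$. So any two of them are at squared distance at most $8\iota(\ell)$. It follows that, for a linked pair $(a,b)$,
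\begin{equation}\label{eqn:near}
\E\|\Psi(a,b)-\Psi(a,a)\|^2\le8\iota .
\end{equation}
It also follows that $\E\|\Psi(a_0,a_0)-\Psi(a_1,a_1)\|^2\le8\iota$. For each $\lambda$, apply Lemma~\ref{lm:poincare} to $\Phi(a)=\Psi(a,a)$. For independent $a,b'\sim\nu$ we obtain
\begin{equation}\label{eqn:diag}
\E\|\Psi(a,a)-\Psi(b',b')\|^2\le200L^2\iota .
\end{equation}

We now leave the diagonal by the Pythagorean lemma of~\cite{BJKS}. The inequality $A_\tau(a)+A_\tau(b')\ge2\sqrt{A_\tau(a)A_\tau(b')}$ gives
\[
\langle\Psi(a,a),\Psi(a,b')\rangle+\langle\Psi(b',a),\Psi(b',b')\rangle
\ \ge\ 2\langle\Psi(a,a),\Psi(b',b')\rangle .
\]
The two terms on the left have the same expectation. As all these vectors have norm one, (\ref{eqn:diag}) yields
\begin{equation}\label{eqn:offdiag}
\E\|\Psi(a,a)-\Psi(a,b')\|^2\le200L^2\iota .
\end{equation}

Finally, couple $\mathcal D_k$ and $\mathcal D_{k,k'}$ so that they use the same $\lambda$ and the same $p_{k'}=a$. In the first, $q_{k'}=b$ is linked to $a$. In the second, $q_{k'}=b'$ is independent of $a$. Given $\lambda$, $a$ and $b$, the probability of $(p,\tau)$ is
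\[
\Pr[p\mid\lambda,a]\,\alpha_\tau(p)\,B_\tau(b).
\]
So replacing $b$ by $b'$ moves the distribution of $(p,\tau)$ by exactly the statistical distance between $\Pi_\lambda(a,b)$ and $\Pi_\lambda(a,b')$. By (\ref{eqn:hellinger}), (\ref{eqn:near}) and~(\ref{eqn:offdiag}),
\[
\Delta(k,k')\le\E\|\Psi(a,b)-\Psi(a,b')\|\le\big(\sqrt8+\sqrt{200}\,L\big)\sqrt\iota\le16L\sqrt\iota ,
\]
since $L\ge2$. This proves~(\ref{eqn:onecoord}).
\end{proof}

\begin{proposition}\label{prop:list}
Let $\Lambda\subseteq[d]$ be a function of $(p,\tau)$. If $k$ is uniform in $[d]$ and $(p,q)\sim\mathcal D_k$, then
\[
\Pr[k\in\Lambda]\le\frac{\E|\Lambda|}{d-1}+32L\sqrt{\frac c{d-1}} .
\]
The same holds if $\Lambda$ is a function of $(q,\tau)$.
\end{proposition}

\begin{proof}
Let $(k,k')$ be a uniform pair of distinct coordinates, and put $\Delta=16L\sqrt{c/(d-1)}$. By Lemma~\ref{lm:jump}, then~(\ref{eqn:symmetry}), and then Lemma~\ref{lm:jump} again,
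\[
\Pr_{\mathcal D_k}[k\in\Lambda]
\le\Pr_{\mathcal D_{k,k'}}[k\in\Lambda]+\Delta
=\Pr_{\mathcal D_{k,k'}}[k'\in\Lambda]+\Delta
\le\Pr_{\mathcal D_k}[k'\in\Lambda]+2\Delta .
\]
In the last probability, $k'$ is uniform outside $k$ and is otherwise independent of $\Lambda$. So that probability is at most $\E|\Lambda|/(d-1)$. The two players differ only in the values of their checksums, which play no role in the argument, so the statement for $q$ follows in the same way.
\end{proof}

\section{Hiding the common tag}\label{sec:tag}

We now add the tags, by rounding points to vertices. For a link $\ell=(e,r)$, let $\kappa_\ell$ be the distribution on $V$ that outputs $e^+$ with probability $\sin^2\theta_r$ and $e^-$ otherwise, where
\[
\theta_r=\frac{(r-1)\pi}{2(L-1)} .
\]
For a point $a$, let $\kappa_a$ be the average of $\kappa_\ell$ over the links incident to $a$. Both $\kappa_a$ and these $\kappa_\ell$ are supported in $N[\bar a]$. If $a\in V$, they all equal the point mass at $a$. Otherwise $a$ has exactly two links $\ell$ and $\ell'$, and
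\begin{equation}\label{eqn:smooth}
\big\|\sqrt{\kappa_\ell}-\sqrt{\kappa_{\ell'}}\big\|^2\le\Big(\frac{\pi}{2(L-1)}\Big)^2\le\frac{5}{2s}.
\end{equation}
For a tuple $p$ of points and $j\in[s]$, let $T_{p,j}$ be the product distribution on $V^d$ whose $i$-th factor is $\kappa_{p_i}$ for $i\notin I_j$, and is uniform on $V$ for $i\in I_j$.

\begin{definition}\label{def:mu}
Choose $k\in[d]$ uniformly, and let $I_j$ be the block containing it. Draw $(p,q)\sim\mathcal D_k$ together with the links $\ell=(\ell_i)_{i\ne k}$. Draw $u\in V^d$ with independent entries, where $u_i\sim\kappa_{\ell_i}$ for $i\notin I_j$ and $u_i$ is uniform for $i\in I_j$. Alice receives $(\bar p,t)$ and Bob receives $(\bar q,t')$, with tags chosen in one of two ways.
\begin{itemize}
\item In $\mu_0$, all tags are independent given $(p,q)$, with $t_r\sim T_{p,r}$ and $t'_r\sim T_{q,r}$ for every $r\in[s]$. The tuple $u$ is not used.
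\item In $\mu_1$, the tags with $r\ne j$ are drawn in the same way, and $t_j=t'_j=u$.
\end{itemize}
\end{definition}

Both distributions are supported on pairs of tagged tuples. Every tag has a uniform entry, so under $\mu_0$ we have $F=1$ with probability at most $s/|V|$. Under $\mu_1$ we have $F=0$ only if Alice's input is invalid. By~(\ref{eqn:g}), this has probability at most $2^{-d}$.

Given $k$ and $p$, the links $\ell_i$ are independent, and each is uniform among the links incident to $p_i$. Hence $u$ has distribution $T_{p,j}$ given $k$ and $p$. The next lemma shows that a short description of the links says almost nothing more about $u$.

\begin{lemma}\label{lm:sdpi}
Condition on $k$ and $p$. Let $Z$ be a random variable that is independent of $u$ given $\ell$. Then $I(Z;u)\le(5/s)\,H(Z)$.
\end{lemma}

\begin{proof}
We first treat one coordinate $i\notin I_j$. We claim that if $W$ is independent of $u_i$ given $\ell_i$, then
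\begin{equation}\label{eqn:sdpi}
I(W;u_i)\le(5/s)\,I(W;\ell_i).
\end{equation}
If $p_i\in V$, then $u_i$ is constant. Otherwise $\ell_i$ is uniform on two links, whose rounding distributions we call $\kappa$ and $\kappa'$. Given a value of $W$, write the probabilities of the two links as $(1\pm b)/2$. The conditional distribution of $u_i$ is then $\kappa_{p_i}+b(\kappa-\kappa')/2$. Its relative entropy from $\kappa_{p_i}$ is at most the $\chi^2$-divergence, which is
\[
b^2\sum_z\frac{(\kappa(z)-\kappa'(z))^2}{2(\kappa(z)+\kappa'(z))}
\le b^2\big\|\sqrt\kappa-\sqrt{\kappa'}\big\|^2\le\frac{5b^2}{2s}
\]
by~(\ref{eqn:smooth}). On the other hand, Pinsker's inequality gives $I(W;\ell_i)\ge\E\, b^2/2$. This proves~(\ref{eqn:sdpi}).

The entries of $u$ in $I_j$ are independent of everything else and may be dropped. In the following, all indices range outside $I_j$. The pairs $(\ell_i,u_i)$ are independent. By the chain rule, (\ref{eqn:sdpi}) and data processing,
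\begin{align*}
I(Z;u)&=\sum_iI(Z,u_{<i};u_i)\le\frac5s\sum_iI(Z,u_{<i};\ell_i)\\
&\le\frac5s\sum_iI(Z,\ell_{<i};\ell_i)=\frac5s\sum_iI(Z;\ell_i\mid\ell_{<i})\le\frac5s\,H(Z).\qedhere
\end{align*}
\end{proof}

It remains to combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
Reduce the error of an optimal protocol to $1/100$, and let its last bit be the output. Its cost $c\ge1$ satisfies $c=O(R(F))$. Suppose for a contradiction that $c\le10^{-7}s$; in particular, $s$ is large. Fixing the coins suitably gives a deterministic protocol with
\begin{equation}\label{eqn:error}
\Pr_{\mu_0}[\text{output }1]+\Pr_{\mu_1}[\text{output }0]\le\frac2{100}+\frac{s}{|V|}+2^{-d}\le\frac3{100}.
\end{equation}
It has at most $2^c$ transcripts, and each transcript $\tau$ corresponds to a rectangle $X_\tau\times Y_\tau$.

Let $\alpha_\tau(p)$ be the probability that $(\bar p,t)\in X_\tau$ when the tags $t_r\sim T_{p,r}$ are independent. Let $\alpha_\tau(p,r,z)$ be the same probability conditioned on $t_r=z$. Define $\beta_\tau(q)$ and $\beta_\tau(q,r,z)$ similarly for Bob. The probability of an outcome $(k,\ell,p,q,u,\tau)$ is
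\[
\Pr[k,\ell,p,q,u]\cdot
\begin{cases}
\alpha_\tau(p)\,\beta_\tau(q)&\text{under }\mu_0,\\
\alpha_\tau(p,j,u)\,\beta_\tau(q,j,u)&\text{under }\mu_1 .
\end{cases}
\]
Call an outcome \emph{bad for Alice} if $\alpha_\tau(p,j,u)<\alpha_\tau(p)/2$, and \emph{bad for Bob} if $\beta_\tau(q,j,u)<\beta_\tau(q)/2$. We will show that each of these events has probability at most $1/4$ under $\mu_0$. An outcome that is bad for neither player is at least a quarter as likely under $\mu_1$ as under $\mu_0$. Hence
\[
\Pr_{\mu_1}[\text{output }0]\ge\frac14\Big(\frac{97}{100}-\frac14-\frac14\Big)>\frac1{10},
\]
contradicting~(\ref{eqn:error}). The two players are treated in the same way, so we consider Alice. All probabilities below refer to $\mu_0$.

Being bad for Alice depends only on $(k,p,\tau,u)$. Given $k$ and $p$, the transcript is independent of $u$ given $\ell$. So Lemma~\ref{lm:sdpi} gives $I(\tau;u\mid k,p)\le5c/s$. By Pinsker's inequality, replacing $u$ by a fresh sample from $T_{p,j}$ changes the probability of being bad for Alice by at most $\sqrt{5c/(2s)}$. Define
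\[
S(p,\tau)=\Big\{r\in[s]:\ \Pr_{z\sim T_{p,r}}\big[\alpha_\tau(p,r,z)<\alpha_\tau(p)/2\big]>\frac1{10}\Big\}.
\]
Then
\begin{equation}\label{eqn:bad}
\Pr[\text{bad for Alice}]\le\sqrt{\frac{5c}{2s}}+\frac1{10}+\Pr[j\in S(p,\tau)].
\end{equation}

We next bound the size of $S(p,\tau)$. Fix $p$, and condition Alice's independent tags on the event $(\bar p,t)\in X_\tau$. The resulting distribution has relative entropy $\ln(1/\alpha_\tau(p))$ from the original product distribution. This is at least the sum of the relative entropies of the $s$ marginals. The $r$-th marginal has density $\alpha_\tau(p,r,\cdot)/\alpha_\tau(p)$ with respect to $T_{p,r}$. If $r\in S(p,\tau)$, then some set of probability greater than $1/10$ loses more than half of its mass. The statistical distance is then at least $1/20$, and the relative entropy is at least $1/200$. Therefore $|S(p,\tau)|\le200\ln(1/\alpha_\tau(p))$. Since $\beta_\tau(q)\le1$,
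\[
\E|S(p,\tau)|\le200\,\E\ln\frac1{\alpha_\tau(p)\beta_\tau(q)}=200\,H(\tau\mid p,q)\le200c .
\]

Under $\mu_0$ the tags are just private coins of a protocol on $(p,q)$. We may thus apply Proposition~\ref{prop:list} to $\Lambda=\bigcup_{r\in S(p,\tau)}I_r$. Here $\E|\Lambda|\le200cs$, and $k\in\Lambda$ exactly when $j\in S(p,\tau)$. Put $\delta=c/s\le10^{-7}$. Using $d-1\ge s^2/2$ and $L\le3\sqrt s$, we conclude from~(\ref{eqn:bad}) that
\[
\Pr[\text{bad for Alice}]\le\sqrt{5\delta/2}+\frac1{10}+400\,\delta+96\sqrt{2\delta}<\frac14 .
\]
Hence $c>10^{-7}s$, and $R(F)=\Omega(s)$.
\end{proof}

\section{Connections with other complexity measures}\label{sec:other}

We first prove the two remaining statements of Section~\ref{sec:intro}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let the $j$-th blocky set be given by $a_j(x)=b_j(y)$. For $j=1,2,\dots$ in turn, the players compare fresh public one-bit hashes of $a_j(x)$ and $b_j(y)$ until the hashes differ. They output $0$ if all $s$ equalities are refuted within $6s$ comparisons, and $1$ otherwise. They never err when $F(x,y)=1$. When $F(x,y)=0$, the expected number of comparisons needed is $2s$. So they err with probability at most $1/3$.
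\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Take the functions of Theorem~\ref{thm:main}, for which $n=\Theta(s^4)$. A one is certified by naming a tag and making one equality test. A zero is certified by naming a rectangle. Both cost $O(\log n)$, whereas $R(F)=\Omega(n^{1/4})$. The second assertion follows because $\cls{coNP}\subseteq\cls{coNP}^{\EQ}$.
\end{proof}

The corollary applies to deterministic protocols with equality tests, and also to those with greater-than comparisons or with any other oracle that has efficient randomized protocols. Since equality tests can be replaced by hashing, both $F$ and its complement have Merlin--Arthur protocols of cost $O(\log n)$. By a theorem of Klauck~\cite{Klauck}, the rectangle (corruption) bound of $F$ is then polylogarithmic for both output values. So the usual rectangle method cannot prove Theorem~\ref{thm:main}. Neither can any product distribution, as we now observe.

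\begin{proposition}\label{prop:product}
Suppose that $F^{-1}(0)$ and $F^{-1}(1)$ are each a union of at most $s$ blocky sets, and let $0<\varepsilon<1/2$. Under every product distribution, $F$ has a deterministic protocol with error $\varepsilon$ and cost $O(\log^2(s/\varepsilon))$.
\end{proposition}

\begin{proof}
A blocky set is a union of rectangles with disjoint row sets and disjoint column sets. Those with a side of measure less than $\theta=\varepsilon/(4s)$ have total measure at most $2\theta$, and there are at most $1/\theta$ others. Discard the former from all the blocky sets. This removes measure at most $\varepsilon$ and leaves at most $8s^2/\varepsilon$ monochromatic rectangles. The protocol behind~(\ref{eqn:auy}), run on these rectangles, is correct on every input that they cover; see the proof in~\cite[Chapter 2]{KN}.
\end{proof}

Our argument gives no lower bound for quantum protocols. It also depends on the zeros being covered rather than partitioned, since a pair of inputs may have many far coordinates. We do not know whether this is necessary. The theorem of Braulov, Filmus and Smal~\cite{BFS} on affine partitions suggests that it is.

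\begin{conjecture}\label{conj:partition}
If the whole domain of $F$ is partitioned into $s$ blocky sets on each of which $F$ is constant, then $R(F)=(\log(sn))^{O(1)}$.
\end{conjecture}

\end{document}
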